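\documentclass[aps,prl,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\newcommand{\VGW}{V_{\rm GW}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Par}{\mathcal{P}}

\begin{document}

\title{The inspiral enforces mirror symmetry in populations of black-hole mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The net circular polarization $\VGW$ radiated by a black-hole merger measures its handedness. Its average over LIGO-Virgo-KAGRA events is currently compatible with zero within $7\times10^{-3}$, which has been read as support for the Cosmological Principle and for non-chiral binary formation. We show that in General Relativity this null result requires neither. For any probability density of orbital elements and spin directions at birth, and almost every mass ratio, the whole distribution of mergers approaches its mirror image as the birth separation grows. For smooth densities it does so faster than any power. The proof uses post-Newtonian dynamics only near birth and needs no model of the merger. In the orbit-averaged approximation we obtain explicit bounds, and we also treat gravitational-wave captures. For a maximally chiral population of $60\,M_\odot$ circular binaries born beyond ten solar radii, $|\langle\VGW\rangle|$ is at most about $6\times10^{-9}$ of its root-mean-square value. This is five orders of magnitude below the observational uncertainty, and no test could reliably detect the remaining asymmetry with fewer than $10^{16}$ mergers. Finally, we identify a form of handedness that survives the inspiral, together with an observable that measures it.
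\end{abstract}

\maketitle

\noindent\textit{\textbf{Introduction}.}
A precessing binary black hole (BBH) can radiate unequal amounts of left- and right-handed gravitational waves (GWs). In terms of the strain multipoles in the rest frame of the binary, the imbalance is~\cite{delRio}
\begin{equation}
\VGW=\int_0^\infty\!\!\dd\omega\,\omega^3\sum_{\ell m}\Big[|\tilde h^+_{\ell m}-i\tilde h^\times_{\ell m}|^2-|\tilde h^+_{\ell m}+i\tilde h^\times_{\ell m}|^2\Big].
\end{equation}
This number is unchanged by rotations and reverses sign under reflections. Calder\'on Bustillo \textit{et al.}~\cite{CB24} proposed its population average as a test of large-scale mirror symmetry and found $\langle\VGW\rangle=-0.013^{+0.142}_{-0.141}$ from 47 mergers. The tightest value to date, from 91 mergers and a different estimator, is~\cite{CB26}
\begin{equation}
\langle\VGW\rangle=-1.9^{+6.1}_{-6.6}\times10^{-3}\quad(90\%\ \text{credibility}).
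\label{obs}
\end{equation}
Both works argue that chiral initial conditions or formation channels could produce a non-zero average. Ref.~\cite{CB26} takes the observed symmetry to suggest that formation has no preferred handedness.

That interpretation requires a population to keep its handedness from birth to merger. Some angular information is kept: the angle between the in-plane spins, for example, reflects the formation history~\cite{Gerosa13}. Here we prove that handedness is lost, and we bound what remains of it. The bounds apply to the full distribution of mergers and assume no symmetry of the population at birth.

Several ingredients are known. The action of parity on BBHs is described in Refs.~\cite{BKN,Boyle}, and Ref.~\cite{delRio} noted that the chiral flux of a single binary nearly cancels over each orbit. Recoil studies commonly assume a random merger phase~\cite{precession}, and Varma \textit{et al.}~\cite{Varma} expected their hint of a preferred phase to disappear with more data. The randomization of a fast angle by a smooth spread of initial data is Poincar\'e's method of arbitrary functions, made quantitative by Kemperman and Engel~\cite{Engel}. We also use classical averaging techniques~\cite{AKN}. To our knowledge, mirror symmetry of the merger population has not previously been derived from the precessing two-body dynamics, nor has its violation been bounded theoretically.\\

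\noindent\textit{\textbf{Mirror image of a single binary}.}
We set $G=c=1$, $M=m_1+m_2$ and $\nu=m_1m_2/M^2$, and hold masses and spin magnitudes constant. Up to rotations, a binary is specified by its semi-major axis $a$, eccentricity $e$, mean anomaly $\tau$ and spin directions $\mathbf s_1,\mathbf s_2$. We write $p=a(1-e^2)$. Each spin has a tilt $\theta_i$ from the orbital angular momentum $\mathbf L$, and an azimuth $\psi_i$ measured from the periastron. For circular orbits of radius $r$, the azimuth is measured from the unit separation vector $\mathbf n$.

Spatial inversion reverses positions and velocities but leaves $\mathbf L$ and the spins fixed. The mirror map is therefore
\begin{equation}
\Par:(\psi_1,\psi_2)\mapsto(\psi_1+\pi,\psi_2+\pi).
\label{parity}
\end{equation}
A circular binary thus comes close to its own mirror image after half an orbit.

By a \textit{merger observable} $Q$ we mean a bounded measurable function of the state that is constant along the evolution, because it records how the binary will eventually merge. We call it odd if $Q\circ\Par=-Q$. Examples are $\VGW$ computed from a reference frequency onwards, its sign, and the recoil along the final spin. We quantify the handedness of a population by
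\begin{equation}
\A=\sup\{|\langle Q\rangle|:\ Q\ \text{odd},\ |Q|\le1\}.
\end{equation}
This is the total-variation distance between the distribution of mergers and its mirror image. In particular, $|\langle\VGW\rangle|\le\A\sup|\VGW|$.\\

\noindent\textit{\textbf{Ensemble properties: loss of handedness}.}
We define birth as the moment after which the binary evolves in isolation. Write $a=My/\epsilon$, and let $\rho(z)$ be the birth density of $z=(y,e,\tau,\mathbf s_1,\mathbf s_2)$, with $0<e<1$. Decreasing $\epsilon$ at fixed $\rho$ moves the population to wider orbits.

Near birth we use the order-reduced post-Newtonian (PN) equations, without orbit averaging. After division by the Kepler frequency, they define a vector field that commutes with $\Par$,
\begin{equation}
Z=\partial_\tau+\epsilon Z_1+\epsilon^{3/2}Z_2(\epsilon).
\label{Z}
\end{equation}
The term $Z_1$ contains the 1PN force and geodetic precession. Per radian of mean anomaly, the periastron advances on average by $3M/p$, and spin $i$ turns about $\mathbf L$ by $\alpha_iM/p$~\cite{BO}, where
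\begin{equation}
\alpha_1=\nu\Big(2+\frac{3m_2}{2m_1}\Big),\qquad
\alpha_2=\nu\Big(2+\frac{3m_1}{2m_2}\Big).
\end{equation}
With $R_i=\partial/\partial\psi_i$, the $\tau$-average of $Z_1$ is therefore
\begin{equation}
\begin{gathered}
\bar Z_1=c(y,e)\,\partial_\tau-\frac{w_1R_1+w_2R_2}{y(1-e^2)},\\
w_i=3-\alpha_i=1+\tfrac12(1+m_i/M)^2,
\end{gathered}
\label{Zbar}
\end{equation}
where the function $c$ will not be needed. The remainder $Z_2$ contains all other spin couplings, higher PN orders and radiation reaction. We use only that it and its $z$-derivatives stay bounded on compact sets as $\epsilon\to0$.

\smallskip
\textbf{Result 1.} \textit{For every mass ratio outside a set of measure zero, and every birth density $\rho$, we have $\A\to0$ as $\epsilon\to0$. If $\rho$ is smooth and compactly supported, then}
\begin{equation}
\A=\Ord(\epsilon^k)\quad\textit{for every }k.
\label{res1}
\end{equation}
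\textit{For quasi-circular births, with $z=(y,\mathbf s_1,\mathbf s_2)$, both statements hold for all mass ratios.}
\smallskip

The proof is in Appendix I. The limit $\A\to0$ also holds for any mixture of masses and spin magnitudes in which the mass ratio has a density. After the binary leaves the birth region, its evolution need only be deterministic and respect parity. Resonances, chaotic precession, eccentricity at merger and strong-field dynamics cannot change the conclusion. Positions and orientations never enter, so the result holds equally in a universe that violates the Cosmological Principle.\\

\noindent\textit{\textbf{Size of the residual asymmetry}.}
To obtain explicit constants we use orbit-averaged equations. The fast variable is the orbital phase $\phi$ (the mean longitude, if $e\neq0$) in a frame that follows the orbital plane. The slow variables $z$ are now $a$ and the components of the eccentricity vector and spins in that frame. We orient the frame so that $\phi=0$ at birth, which places no restriction on the population. For quasi-circular binaries we drop the eccentricity vector, and $\Par$ is equivalent to $\phi\to\phi+\pi$.

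We assume that $\dot z$ and $\dot\phi>0$ are smooth functions of $z$ alone. We also assume that each binary crosses a reference surface, such as a GW frequency of 20\,Hz, once and transversally. The PN order is arbitrary. Let $Y=2\pi\dot z/\dot\phi$ be the rate of change of $z$ per orbit, and define
\begin{equation}
D\rho=\mathrm{div}(\rho Y),\qquad \F_k=\int_{\rho>0}\frac{(D^k\rho)^2}{\rho}\,\dd z .
\end{equation}
Thus $\sqrt{\F_1}$ is the typical fractional change of the birth density in one orbit.

Let $g(\sigma,\phi)$ be the density of the binaries as they cross the reference surface, with $\sigma$ their slow variables there. Let $\bar g(\sigma)$ be its $\phi$-average, and set
\begin{equation}
\X^2=\int\frac{(g-\bar g)^2}{\bar g}\,\dd\sigma\dd\phi,\quad
Q_{\rm rms}^2=\int Q^2\bar g\,\dd\sigma\dd\phi .
\end{equation}

\textbf{Result 2.} \textit{If $\rho$ is compactly supported and of class $C^k$, with $k\ge1$, then}
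\begin{equation}
\X^2\le\frac{2\zeta(2k)}{(2\pi)^{2k}}\,\F_k ,
\label{res2}
\end{equation}
\textit{where $\zeta$ is the Riemann zeta function. For quasi-circular binaries, every odd observable obeys}
\begin{equation}
|\langle Q\rangle|\le\X\,Q_{\rm rms},\qquad
\A\le\frac14\int|D\rho|\,\dd z ,
\label{res2b}
\end{equation}
\textit{and the constant $1/4$ cannot be lowered.}
\smallskip

The proof is in Appendix II. The coefficient in Eq.~\eqref{res2} is $1/12$ for $k=1$ and $1/720$ for $k=2$. If the binaries arrive with eccentricity $e_{\rm ref}$, the first bound in Eq.~\eqref{res2b} gains a term $\Lambda\langle e_{\rm ref}\rangle$, where $\Lambda$ is the Lipschitz constant of $Q$ in the eccentricity vector. Peters' relation $p\propto e^{12/19}(1+121e^2/304)^{870/2299}$~\cite{Peters} gives
\begin{equation}
e_{\rm ref}\le1.23\,e_0\,(p_{\rm ref}/p_0)^{19/12},
\label{ecc}
\end{equation}
where the subscript $0$ denotes birth values.

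As an example, take circular binaries in which each spin is born pointing away from the companion:
\begin{equation}
\rho\propto\big[(r-r_0)_+(2r_0-r)_+(\mathbf n\cdot\mathbf s_1)_+(-\mathbf n\cdot\mathbf s_2)_+\big]^4 .
\label{example}
\end{equation}
Here $x_+=\max(x,0)$ and $\mathbf n$ points towards body 1. This population does not overlap with its mirror image, so it is maximally chiral. For any mass ratio and spin magnitudes, Appendix II gives
\begin{equation}
\frac{|\langle\VGW\rangle|}{V_{\rm rms}}\le\X\le38\Big(\frac{M}{r_0}\Big)^2\Big[1+\Ord\big(\sqrt{M/r_0}\big)\Big].
\label{number}
\end{equation}
For $M=60\,M_\odot$ and $r_0=10\,R_\odot$ we have $M/r_0=1.27\times10^{-5}$, and the bound is $6\times10^{-9}$. Even for $r_0=10^3M$, its leading term is $4\times10^{-5}$.

To compare with Eq.~\eqref{obs} we need the scale of $\VGW$. The empirical relation $\VGW\simeq0.773\times10^{-3}K_a/({\rm km\,s^{-1}})$, with $K_a$ the recoil along the final spin~\cite{Leong}, and a maximum recoil of about $5000\,{\rm km\,s^{-1}}$~\cite{Lousto} indicate $|\VGW|\lesssim4$. The population born beyond $10\,R_\odot$ then has $|\langle\VGW\rangle|\lesssim3\times10^{-8}$.

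No other statistic of the intrinsic parameters can do much better. For quasi-circular binaries the population $\bar g$ is exactly mirror symmetric. Since $\ln x\le x-1$, the relative entropy of $g$ with respect to $\bar g$ is at most $\X^2$, and at most $N_{\rm ev}\X^2$ for $N_{\rm ev}$ independent mergers. By Pinsker's inequality, a test with false-alarm probability $P_{\rm FA}$ under $\bar g$ detects the asymmetry of $g$ with probability
\begin{equation}
P_{\rm det}\le P_{\rm FA}+\X\sqrt{N_{\rm ev}/2}.
\label{power}
\end{equation}
This holds even if every merger is found and measured without noise. In our example, $P_{\rm det}-P_{\rm FA}\ge1/2$ requires $N_{\rm ev}\ge1/(2\X^2)\gtrsim10^{16}$.\\

\noindent\textit{\textbf{Beyond smooth birth distributions}.}
Some populations have no density on the full state space. GW captures, for instance, all begin near periastron with $e_0\simeq1$. A formation mechanism might also fix the spin directions exactly. For regular observables, a spread in $p_0$ alone is then enough. We show this for the orbit-averaged 2PN precession equations with two spins~\cite{Racine} and quadrupolar radiation reaction~\cite{Peters}.

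\smallskip
\textbf{Result 3.} \textit{Fix $m_1\ne m_2$, two non-zero spins with tilts in $(0,\pi)$, all other birth angles, and $e_0\in[0,1]$. Let $Q$ be odd and Lipschitz in the state at the reference surface. There are constants $B>0$ and $C$, independent of the distribution of $p_0$, such that}
\begin{equation}
|\langle Q\rangle|\le C\Big\langle\frac{M}{p_0}\Big\rangle+\frac{\sup|Q|}{2}\int|\varrho(\Phi)-\varrho(\Phi-\pi)|\,\dd\Phi ,
\label{res3}
\end{equation}
\textit{where $\varrho$ is the density of $\Phi=B(p_0/M)^{5/2}$.}
\smallskip

The proof is in Appendix III. Both terms vanish when any fixed density of $p_0$ is scaled to large separations. By dominated convergence, $\langle Q\rangle$ then also tends to zero for mixtures of the fixed parameters.

For captures, gravitational focusing makes $p_0$ uniform up to a maximum $p_{\max}$~\cite{OLeary}. Encounters with $p_0$ below a fixed multiple of $M$, where the PN description fails, make up a fraction $\Ord(M/p_{\max})$. Above that threshold $\varrho$ is decreasing, with maximum $\Ord(M/p_{\max})$, so the integral in Eq.~\eqref{res3} is of the same order. The first term dominates, and
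\begin{equation}
\langle Q\rangle=\Ord\Big(\frac{M}{p_{\max}}\ln\frac{p_{\max}}{M}\Big).
\end{equation}

\noindent\textit{\textbf{A handedness that survives}.}
The results above concern the rest frame of each binary. If the binary moves with peculiar velocity $\boldsymbol\beta$, it also has the pseudo-scalar $\boldsymbol\beta\cdot\hat{\mathbf L}$, which does not depend on the orbital phase. For an isolated non-spinning binary of equal masses, this quantity is constant throughout the inspiral.

Its mean can be measured through aberration, which shifts the apparent orientation of a GW source~\cite{Bonvin}. In a complete catalog of a homogeneous population, the direction $\mathbf k$ from source to observer is isotropic and independent of $\boldsymbol\beta$ and $\hat{\mathbf L}$. In the source frame it becomes $\mathbf k'=\mathbf k-\boldsymbol\beta+(\boldsymbol\beta\cdot\mathbf k)\mathbf k+\Ord(\beta^2)$. Averaging $\cos\iota=\mathbf k'\cdot\hat{\mathbf L}$ with $\langle k_ik_j\rangle=\delta_{ij}/3$ gives
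\begin{equation}
\langle\cos\iota\rangle=-\tfrac23\langle\boldsymbol\beta\cdot\hat{\mathbf L}\rangle+\Ord(\beta^2).
\end{equation}
The variance of $\cos\iota$ is close to $1/3$. A set of $N_{\rm ev}$ exact inclinations therefore determines $\langle\boldsymbol\beta\cdot\hat{\mathbf L}\rangle$ to $\sqrt{3/(4N_{\rm ev})}$, or $260\,{\rm km\,s^{-1}}$ for $10^6$ events. This probes formation only if the host potential has not randomized $\boldsymbol\beta$ before merger.\\

\noindent\textit{\textbf{Discussion}.}
We have obtained three results. First, the inspiral removes the handedness of populations born at wide separations, whatever happens in the strong-field regime. Second, the residual obeys explicit bounds, which for a maximally chiral example lie five orders of magnitude below the uncertainty in Eq.~\eqref{obs}. Third, regular odd observables also average out for captures and for exactly prescribed spins.

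The null measurements of Refs.~\cite{CB24,CB26} are therefore what General Relativity predicts for such binaries, whether or not their formation is mirror symmetric. The same reasoning applies to the hint of a preferred spin azimuth near $-\pi/4$ at merger~\cite{Varma}. By Eq.~\eqref{parity}, a real peak there would need an equal partner at $3\pi/4$. Evidence that an individual event such as GW200129 is chiral is unaffected.

These bounds are theoretical, and we have analysed no data. Some spread in the birth parameters is essential, since identical chiral binaries remain identical. The number in Eq.~\eqref{number} refers to the population~\eqref{example}, and sharper distributions have larger $\F_k$. We have not evaluated the constants in Eqs.~\eqref{res1} and~\eqref{res3}. Finally, binaries assembled close to merger are not constrained by our arguments. A fraction $f$ of them could contribute up to $f\sup|\VGW|$ to the mean.

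A significant non-zero $\langle\VGW\rangle$ in a future catalog would thus point to such close births, to parity violation in the late dynamics or in propagation, or to a bias in the analysis. Because its expected value is so insensitive to astrophysics, $\langle\VGW\rangle$ is well suited to testing these possibilities.

\appendix
\section*{Appendix I: Derivation of Result 1}

The idea is to write the odd part of $\rho$ as a divergence along the flow, plus a small remainder. We use the measure $\dd z=\dd y\,\dd e\,\dd\tau\,\dd^2s_1\dd^2s_2$, which is preserved by $\Par$, $R_1$ and $R_2$.

Let $T_t$ be the flow of $Z$, and let $u$ be smooth and compactly supported. For a merger observable, $\int Q(T_tz)u(z)\,\dd z$ does not depend on $t$. Changing variables to $T_tz$ and differentiating at $t=0$ yields
\begin{equation}
\int Q\,\mathrm{div}(uZ)\,\dd z=0 .
\label{weak}
\end{equation}
No derivative of $Q$ is involved.

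Suppose first that $\rho$ is smooth, with $(y,e)$ restricted to a compact set. Let $\mathcal S$ be the space of smooth odd functions supported over that set. For odd $Q$ we have $\langle Q\rangle=\int Qf\,\dd z$, with $f=(\rho-\rho\circ\Par)/2\in\mathcal S$. Write $D_iu=\mathrm{div}(uZ_i)$, and let $\Pi$ denote the $\tau$-average. These operators preserve $\mathcal S$. If $u$ is independent of $\tau$, Eq.~\eqref{Zbar} gives
\begin{equation}
\Pi D_1u=\mathcal Wu,\qquad \mathcal W=-\frac{w_1R_1+w_2R_2}{y(1-e^2)} .
\end{equation}

We next invert $\mathcal W$. Decompose $f=\sum_{\mathbf j}f_{\mathbf j}$ into components proportional to $e^{i(j_1\psi_1+j_2\psi_2)}$. By Eq.~\eqref{parity}, an odd function contains only terms with $j_1+j_2$ odd, so $\mathbf j\neq0$. The ratio $w_1/w_2$ has a strictly positive derivative with respect to $m_1/M$, and almost every real number is Diophantine. Hence, for almost every mass ratio, there is $c_0>0$ with
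\begin{equation}
|j_1w_1+j_2w_2|\ge c_0|\mathbf j|^{-2}\quad\text{for all }\mathbf j\neq0 .
\end{equation}
Integration by parts in the azimuths gives $\|f_{\mathbf j}\|_{C^m}\le C_m|\mathbf j|^{-5}\|f\|_{C^{m+5}}$. Since $\sum_{\mathbf j\ne0}|\mathbf j|^{-3}$ converges, $\mathcal W^{-1}$ exists on the $\tau$-independent functions in $\mathcal S$, and it loses at most five derivatives.

For any $f\in\mathcal S$, define
\begin{equation}
u_0=\mathcal W^{-1}\Pi f,\qquad u_1=\partial_\tau^{-1}(f-D_1u_0),
\end{equation}
where $\partial_\tau^{-1}$ is the periodic primitive with zero mean. It exists because $\Pi(f-D_1u_0)=\Pi f-\mathcal Wu_0=0$. Both functions lie in $\mathcal S$. Substitution into Eq.~\eqref{Z} gives
\begin{equation}
\begin{gathered}
\mathrm{div}\big[(\epsilon^{-1}u_0+u_1)Z\big]=f+\epsilon^{1/2}f',\\
f'=D_2u_0+\epsilon^{1/2}D_1u_1+\epsilon D_2u_1\in\mathcal S .
\end{gathered}
\end{equation}
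Equation~\eqref{weak} now implies
\begin{equation}
\int Qf\,\dd z=-\epsilon^{1/2}\int Qf'\,\dd z ,
\end{equation}
and $\|f'\|_{C^m}\le C_m\|f\|_{C^{m+7}}$ uniformly for small $\epsilon$. Applying this step $2k$ times gives $|\langle Q\rangle|\le C_k\epsilon^k\|\rho\|_{C^{14k}}\sup|Q|$, which proves Eq.~\eqref{res1}.

For quasi-circular binaries, $Z=-(R_1+R_2)+\epsilon Z_1(\epsilon)$, with $Z_1$ bounded together with its derivatives. On odd functions the eigenvalues of $R_1+R_2$ have modulus at least one. Taking $u=-(R_1+R_2)^{-1}f$ gives $\mathrm{div}(uZ)=f+\epsilon D_1u$, and the iteration works for every mass ratio.

A general density lies within any $L^1$ distance $\eta>0$ of a smooth, compactly supported one. The two values of $\A$ differ by at most $\eta$ for every $\epsilon$. Therefore $\limsup_{\epsilon\to0}\A\le\eta$, and $\A\to0$. Mixtures follow by dominated convergence, since $\A\le1$.

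\section*{Appendix II: Derivation of Result 2 and the chiral example}

Label a slow state by the point $\sigma$ where it will cross the reference surface, and by the number $N$ of orbits left until then. These are smooth coordinates in which $Y=-\partial_N$. If $\hat\rho(\sigma,N)$ is the birth density in these coordinates, then $D^k\rho\,\dd z=(-\partial_N)^k\hat\rho\,\dd\sigma\dd N$. The binary arrives with $\phi=2\pi N$ modulo $2\pi$, so
\begin{equation}
g_j(\sigma)\equiv\int g\,e^{-ij\phi}\dd\phi=\int\hat\rho\,e^{-2\pi ijN}\dd N .
\end{equation}
For $j\ne0$ we integrate by parts $k$ times. The derivatives of $\hat\rho$ vanish almost everywhere on its zero set, so the Cauchy-Schwarz inequality gives
\begin{equation}
|g_j|^2\le\frac{g_0}{(2\pi j)^{2k}}\int_{\hat\rho>0}\frac{(\partial_N^k\hat\rho)^2}{\hat\rho}\,\dd N .
\end{equation}
Parseval's identity reads $\X^2=\sum_{j\ne0}\int|g_j|^2g_0^{-1}\dd\sigma$. Summing over $j$ proves Eq.~\eqref{res2}.

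A second use of Cauchy-Schwarz gives $|\langle Q\rangle-\int Q\bar g|\le\X Q_{\rm rms}$. At $e_{\rm ref}=0$, an odd $Q$ changes sign under $\phi\to\phi+\pi$, so its $\phi$-average vanishes. This proves the first bound in Eq.~\eqref{res2b}. At $e_{\rm ref}\neq0$, that average is at most $\Lambda e_{\rm ref}$ in magnitude, which gives the stated correction.

The same sign change implies
\begin{equation}
\langle Q\rangle=\tfrac12\!\int\! Q(\sigma,2\pi N)\big[\hat\rho(\sigma,N)-\hat\rho(\sigma,N+\tfrac12)\big]\dd\sigma\dd N .
\end{equation}
The bracket has $L^1$ norm at most $\frac12\int|\partial_N\hat\rho|$, which proves the second bound. This is a version of Kemperman's estimate~\cite{Engel} along the inspiral flow.

For sharpness, let $Q$ be the sign of $\mathbf n\cdot\mathbf s_1$ on the reference surface, which is a square wave in $N$. At each $\sigma$, take $\hat\rho$ uniform over $j+\frac12$ orbits, starting where the wave turns positive. Then $\langle Q\rangle=1/(2j+1)$ and $\int|\partial_N\hat\rho|=4/(2j+1)$. Smoothing the edges gives $C^1$ densities that approach equality.

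We now turn to Eq.~\eqref{example}. With $\epsilon=M/r_0$ and $y=r/r_0$,
\begin{equation}
Y=\frac{2\pi\epsilon}{y}(\alpha_1R_1+\alpha_2R_2)+\Ord(\epsilon^{3/2}).
\end{equation}
Because of the fourth power, $\rho$ is $C^3$, and its first and second derivatives are bounded by a multiple of $\sqrt\rho$. The remainder in $Y$ therefore changes $\sqrt{\F_2}$ only by $\Ord(\epsilon^{5/2})$.

The two azimuths are independent. Up to a shift by $\pi$, each has density proportional to $u=\cos^4\psi$ on $|\psi|<\pi/2$. On this interval $\int\cos^4\psi=\int\sin^4\psi=3\pi/8$ and $\int\sin^2\psi\cos^2\psi=\pi/8$. Using $u'^2/u=16\sin^2\psi\cos^2\psi$ and $u''^2/u=(12\sin^2\psi-4\cos^2\psi)^2$, we find
\begin{equation}
\begin{gathered}
\langle u'/u\rangle=\langle u''/u\rangle=0,\\
\langle(u'/u)^2\rangle=16/3,\qquad\langle(u''/u)^2\rangle=128 .
\end{gathered}
\end{equation}
Since $y\ge1$, at leading order
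\begin{equation}
\begin{aligned}
\F_2&\le(2\pi\epsilon)^4\big[128(\alpha_1^4+\alpha_2^4)+\tfrac{1024}{9}\alpha_1^2\alpha_2^2\big]\\
&\le128\,(2\pi\epsilon)^4(\alpha_1^2+\alpha_2^2)^2 .
\end{aligned}
\end{equation}
Finally, $\alpha_1^2+\alpha_2^2=\frac94-3\nu+\frac12\nu^2\le\frac94$. Hence, at the same order, $\X\le\sqrt{\F_2/720}\le9\pi^2\sqrt{8/45}\,\epsilon^2<38\,\epsilon^2$, which is Eq.~\eqref{number}.

\section*{Appendix III: Derivation of Result 3}

We must show that a change of $p_0$ which adds half an orbit to the inspiral barely changes the final spins, although the number of precession cycles is large.

Let $v=\sqrt{M/p}$, $\Delta=\psi_2-\psi_1$, $\varphi=\tau-\psi_1$ and $b=(1+7e^2/8)^{-1}$. At $e=0$, the mirror map is $\varphi\to\varphi+\pi$ at fixed $(\theta_1,\theta_2,\Delta)$. The equations of Refs.~\cite{BO,Peters,Racine} have the form
\begin{equation}
\begin{gathered}
\frac{\dd v}{\dd\tau}=\frac{32\nu v^6}{5b},\qquad
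v\frac{\dd e}{\dd v}=-\frac{19}{6}be\Big(1+\frac{121}{304}e^2\Big),\\
\frac{\dd\theta_i}{\dd\tau}=v^3A_i,\qquad
\frac{\dd\Delta}{\dd\tau}=(\alpha_2-\alpha_1)v^2+v^3A_3,\\
\frac{\dd\varphi}{\dd\tau}=1+w_1v^2+v^3A_4 .
\end{gathered}
\end{equation}
Away from $\sin\theta_i=0$, the $A_j$ are smooth in $(v,\theta_1,\theta_2,\Delta,e^2)$ down to $v=0$, and only $A_4$ can depend on $e$. At fixed $e_0$, both $e$ and $b$ are functions of $x=v/v_0$. We define
\begin{equation}
B=\frac{5}{32\nu}\int_1^\infty b(x)\,x^{-6}\dd x,\qquad\Phi=Bv_0^{-5}.
\end{equation}

\textit{Adapted coordinates.} At fixed $v$, precession conserves the effective spin and the total angular momentum~\cite{Racine,Gerosa15}. Equivalently, it conserves $I=(\xi,\kappa)$, where
\begin{equation}
\begin{aligned}
\xi&=\frac{S_1\cos\theta_1}{Mm_1}+\frac{S_2\cos\theta_2}{Mm_2},\\
\kappa&=S_1\cos\theta_1+S_2\cos\theta_2+\frac{v\,|\mathbf S_1+\mathbf S_2|^2}{2\nu M^2},
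\end{aligned}
\end{equation}
and $\mathbf S_i=S_i\mathbf s_i$. Along the inspiral, $\dd I/\dd v$ therefore equals the explicit derivative $K=\partial_vI$, which is bounded. At $v=0$, the map from $(\cos\theta_1,\cos\theta_2)$ to $I$ is invertible, since $m_1\ne m_2$ and $S_1S_2\neq0$. We can thus fix a small $v_1$, independent of $v_0$ and below the reference value, such that on $v_0\le v\le v_1$ the tilts stay near their birth values and $(I,\Delta)$ are coordinates.

Write $\dd\Delta/\dd v=v^{-4}b\,W(v,I,\Delta)$. At $v=0$, $W$ equals the constant $5(\alpha_2-\alpha_1)/(32\nu)$, which is non-zero for $m_1\neq m_2$. For small $v_1$ we can introduce
\begin{equation}
\gamma=\Omega\int_0^\Delta\frac{\dd\Delta'}{W},\qquad
\frac{2\pi}{\Omega(v,I)}=\int_0^{2\pi}\frac{\dd\Delta'}{W}.
\end{equation}
Since $\Omega(0,I)$ is constant, $\partial_I\Omega=\Ord(v)$. With a prime denoting $\dd/\dd v$,
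\begin{equation}
\begin{gathered}
I'=K,\qquad\gamma'=v^{-4}b\,\Omega+H,\\
\varphi'=\frac{5b}{32\nu}(v^{-6}+w_1v^{-4})+v^{-3}b\,U,
\end{gathered}
\end{equation}
where $K$, $H$ and $U$ are smooth in $(v,I,\gamma,e^2)$.

\textit{Removal of oscillations.} Let a bar denote the $\gamma$-average, and let $\{K\}$ be the zero-mean $\gamma$-primitive of $K-\bar K$. Set
\begin{equation}
\tilde I=I-\frac{v^4\{K\}}{b\,\Omega},\qquad\tilde\varphi=\varphi-\frac{v\{U\}}{\Omega}.
\end{equation}
This change of variables is invertible for small $v_1$. On differentiating, the leading term of $\gamma'$ cancels $K-\bar K$ and $U-\bar U$. Since $v(e^2)'$ is a smooth function of $e^2$, we obtain the exact equations
\begin{equation}
\begin{aligned}
\tilde I'&=\bar K(v,\tilde I)+v^3E_1,\\
\gamma'&=v^{-4}b\,\Omega(v,\tilde I)+E_2,\\
\tilde\varphi'&=\frac{5b}{32\nu}(v^{-6}+w_1v^{-4})+\frac{b\,\bar U(v,\tilde I,e^2)}{v^3}+E_3,
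\end{aligned}
\label{normal}
\end{equation}
with the $E_j$ smooth in $(v,\tilde I,\gamma,e^2)$ on a compact set.

\textit{Dependence on the birth separation.} Let $\delta=v_0\,\partial/\partial v_0$ at fixed $v$. Then $\delta e^2=-v(e^2)'$ and $\delta b$ are bounded. With constants $C$ independent of $v_0$, Eq.~\eqref{normal} gives
\begin{equation}
\begin{aligned}
|\delta\tilde I|'&\le C|\delta\tilde I|+Cv^3(|\delta\gamma|+1),\\
|\delta\gamma|'&\le C\big(v^{-3}|\delta\tilde I|+|\delta\gamma|+v^{-4}\big).
\end{aligned}
\end{equation}
Hence $G=v^{-3}|\delta\tilde I|+|\delta\gamma|$ satisfies $G'\le C(G+v^{-4})$. The birth values of $\tilde I$, $\gamma$ and $\tilde\varphi$ are smooth in $v_0$. Allowing for the moving initial point, we have $\delta\tilde I=\Ord(v_0)$ and $\delta\gamma=\Ord(v_0^{-3})$ at $v=v_0$. Gr\"onwall's inequality yields
\begin{equation}
G\le Cv_0^{-3}\qquad(v_0\le v\le v_1).
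\label{gronwall}
\end{equation}

Now integrate the last line of Eq.~\eqref{normal} from $v_0$ to $v_1$. Its leading term gives
\begin{equation}
\Phi-\frac{5}{32\nu}\int_{v_1}^\infty b(v/v_0)\,v^{-6}\dd v ,
\end{equation}
and $\delta$ of this last integral is bounded. Applying $\delta$ to the other terms produces endpoint contributions $\Ord(v_0^{-3})$ and integrands bounded by $C(v^{-4}+G)$. By Eq.~\eqref{gronwall}, their total is $\Ord(v_0^{-3})$. In the original variables, at $v=v_1$,
\begin{equation}
\delta(\theta_1,\theta_2,\Delta,\varphi-\Phi)=\Ord(v_0^{-3}).
\end{equation}
Because $\delta\Phi=-5Bv_0^{-5}$, the derivatives of these four quantities with respect to $\Phi$ are $\Ord(v_0^2)$.

\textit{Pairing of mirror images.} By Eq.~\eqref{ecc}, $e(v_1)=\Ord(v_0^{19/6})$. At $v_1$, the binary labelled by $\Phi+\pi$ therefore lies within $\Ord(v_0^2)$ of the mirror image of the binary labelled by $\Phi$. The evolution from $v_1$ to the reference surface is a fixed smooth map of the spin and eccentricity vectors, and it commutes with $\Par$. Since $Q$ is odd and Lipschitz,
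\begin{equation}
|Q(\Phi)+Q(\Phi+\pi)|\le Cv_0^2=CM/p_0 .
\end{equation}
As $Q$ is bounded, enlarging $C$ extends this inequality to values of $v_0$ that are not small. Equation~\eqref{res3} follows from the identity
\begin{equation}
\begin{aligned}
2\langle Q\rangle={}&\int\varrho(\Phi)\,[Q(\Phi)+Q(\Phi+\pi)]\,\dd\Phi\\
&+\int[\varrho(\Phi)-\varrho(\Phi-\pi)]\,Q(\Phi)\,\dd\Phi .
\end{aligned}
\end{equation}

\begin{thebibliography}{99}
\bibitem{delRio} A.~del Rio, N.~Sanchis-Gual, V.~Mewes, I.~Agullo, J.~A.~Font and J.~Navarro-Salas, Phys. Rev. Lett. \textbf{124}, 211301 (2020), arXiv:2002.01593.
\bibitem{CB24} J.~Calder\'on Bustillo, A.~del Rio, N.~Sanchis-Gual, K.~Chandra and S.~H.~W.~Leong, arXiv:2402.09861.
\bibitem{CB26} J.~Calder\'on Bustillo, A.~del Rio, N.~Sanchis-Gual and K.~Chandra, arXiv:2606.17752.
\bibitem{Gerosa13} D.~Gerosa, M.~Kesden, E.~Berti, R.~O'Shaughnessy and U.~Sperhake, Phys. Rev. D \textbf{87}, 104028 (2013).
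\bibitem{BKN} L.~Boyle, M.~Kesden and S.~Nissanke, Phys. Rev. Lett. \textbf{100}, 151101 (2008).
\bibitem{Boyle} M.~Boyle, L.~E.~Kidder, S.~Ossokine and H.~P.~Pfeiffer, arXiv:1409.4431.
\bibitem{precession} D.~Gerosa and M.~Kesden, Phys. Rev. D \textbf{93}, 124066 (2016).
\bibitem{Varma} V.~Varma, S.~Biscoveanu, M.~Isi, W.~M.~Farr and S.~Vitale, Phys. Rev. Lett. \textbf{128}, 031101 (2022), arXiv:2107.09693.
\bibitem{Engel} E.~M.~R.~A.~Engel, \textit{A Road to Randomness in Physical Systems}, Lecture Notes in Statistics Vol.~71 (Springer, 1992).
\bibitem{AKN} V.~I.~Arnold, V.~V.~Kozlov and A.~I.~Neishtadt, \textit{Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed. (Springer, 2006).
\bibitem{BO} B.~M.~Barker and R.~F.~O'Connell, Phys. Rev. D \textbf{12}, 329 (1975).
\bibitem{Peters} P.~C.~Peters, Phys. Rev. \textbf{136}, B1224 (1964).
\bibitem{Leong} S.~H.~W.~Leong \textit{et al.} (2025), as quoted in Eq.~(3) of Ref.~\cite{CB26}.
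\bibitem{Lousto} C.~O.~Lousto and Y.~Zlochower, Phys. Rev. Lett. \textbf{107}, 231102 (2011).
\bibitem{Racine} \'E.~Racine, Phys. Rev. D \textbf{78}, 044021 (2008).
\bibitem{OLeary} R.~M.~O'Leary, B.~Kocsis and A.~Loeb, Mon. Not. R. Astron. Soc. \textbf{395}, 2127 (2009).
\bibitem{Bonvin} C.~Bonvin \textit{et al.}, arXiv:2211.14183.
\bibitem{Gerosa15} D.~Gerosa, M.~Kesden, U.~Sperhake, E.~Berti and R.~O'Shaughnessy, Phys. Rev. D \textbf{92}, 064016 (2015).
\end{thebibliography}

\end{document}
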